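\documentclass[english]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\X}{\mathcal X}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\SB}{\operatorname{SB}}

\title[Cycles on twisted flag varieties]{Cycles of arbitrary codimension on twisted flag varieties over fields of Laurent series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a Severi--Brauer variety over a local field. The groups $CH^i(X)$ are known to be torsion-free when the index is prime, and for arbitrary index in codimension at most $2$ and in small dimension. In this note, we show that over a local field of positive characteristic they are torsion-free for every index and in every codimension, and we give generators. This follows from an analogue, for integral Chow groups, of Springer's theorem on quadratic forms. It expresses the Chow ring of a twisted flag variety over $k((t))$ in terms of an equivariant Chow ring over $k$, and it applies to all such varieties when $k$ has characteristic zero.
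\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context}

Let $K$ be a field. If $X$ is a smooth conic over $K$, a divisor class on $X$ is determined by its degree. More generally, let $A$ be a central simple $K$-algebra and let $X=\SB(A)$ be its Severi--Brauer variety. Over an algebraic closure, $X$ is a projective space, so there is a degree map
$$\deg: CH^i(X)\to\Z \qquad (0\leq i\leq \dim X).$$
Its kernel is $CH^i(X)_{tors}$. When the index of $A$ is prime, A.~Merkurjev and A.~Suslin \cite{MS} showed that this kernel is zero.

For composite index, torsion does occur \cite{Me,K98}, and the known results mostly concern the two ends of the range of codimensions. The group $CH_0(X)$ is torsion-free (I.~Panin; see \cite{CM}). For algebras of $\ell$-primary index, cycles of dimension at most $\ell-2$ are treated in the recent preprint \cite{SK}. When the index of $A$ equals its exponent, N.~Karpenko determined the topological filtration on $K_0(X)$, hence the image of the degree map, and showed that $CH^2(X)$ is torsion-free \cite{K95,K98}. He also proved that there is no torsion at all when $A$ is generic \cite{K17}.

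Suppose now that $K$ is a local field, so that index and exponent agree. D.~C-Ramachandran and A.~Hogadi \cite{CH} have recently treated zero-cycles on the flag varieties of $A$ in this case. In intermediate codimension, $K_0(X)$ only controls a quotient of $CH^i(X)$. To our knowledge, it was not known there whether $CH^i(X)_{tors}$ is even finite. No general finiteness theorem is available over local fields; see \cite{AS} for a $p$-adic surface with infinite torsion.

We settle this problem for local fields of positive characteristic. The method applies to other twisted flag varieties, over any field of Laurent series.

\subsection{The example of norm hypersurfaces}

The following example shows where the difficulty lies. Let $L/k$ be a cyclic extension of degree $n$, and let $E$ be the affine hypersurface over $k(t)$ with equation
\begin{equation}
N_{L/k}(x)=t.
\end{equation}
It is the generic fibre of the norm map $R_{L/k}\Gm\to\Gm$. Since $R_{L/k}\Gm$ is open in $\mathbb A^n_k$, we have $CH^i(E)=0$ for $i>0$.

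This argument is destroyed by a base change. For instance, over $k(t^{1/n})$ the variety $E$ becomes the torus $N_{L/k}(x)=1$, whose Picard group is $\Z/n$. The field $k((t))$ contains the function field of every smooth connected $k$-curve with a rational point, and also elements transcendental over $k(t)$. Each of these subfields could carry new cycles. For a general variety they do, as one sees with the points of a constant elliptic curve. We shall prove that they do not for the flag varieties considered below.

\subsection{Statement of the results}

\begin{theorem}\label{thm:SB}
Let $K$ be a local field of positive characteristic, let $A$ be a central simple $K$-algebra of index $n$, and let $X=\SB(A)$. For $0\leq i\leq\dim X$, the degree induces an isomorphism
$$CH^i(X)\xrightarrow{\ \sim\ }\frac{n}{\gcd(n,i)}\,\Z.$$
The same holds over $K=k((t))$, for any field $k$, if $A$ is Brauer equivalent to a cyclic algebra $(\chi,t)$ with $\chi\in H^1(k,\Q/\Z)$ of order $n$.
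\end{theorem}

The integer $n$ may be divisible by the characteristic. The generator is the norm of a twisted linear subspace defined over an unramified extension.

\begin{corollary}\label{cor:Borel}
Let $G$ be a semisimple group of inner type over a local field of positive characteristic. The Chow ring of the variety of Borel subgroups of $G$ is a free abelian group of finite rank.
\end{corollary}

Our proof needs a field of constants and uses only one place. It leaves open the following question.

\begin{question}
Are the Chow groups of Severi--Brauer varieties over $p$-adic fields, or over global fields, torsion-free?
\end{question}

The general setting is as follows. Let $k$ be a field, let $K=k((t))$, and let $n\geq1$ be any integer. Let $Y$ be a smooth projective $k$-variety with an action of the group scheme $\mu_n$. Let $X$ be the $K$-variety obtained by twisting $Y_K$ by the $\mu_n$-torsor $s^n=t$. We write $CH^*_{\mu_n}(Y)$ for the equivariant Chow ring \cite{EG98}, and $c\in CH^1_{\mu_n}(Y)$ for the first Chern class of the standard character of $\mu_n$.

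\begin{theorem}\label{thm:main}
Suppose that, over a separable closure of $k$, the variety $Y$ has an action of $\Gm$ which commutes with $\mu_n$ and has finitely many fixed points. Then there is a natural ring isomorphism
$$CH^*_{\mu_n}(Y)/(c)\xrightarrow{\ \sim\ }CH^*(X).$$
The hypothesis holds if $Y$ is a variety of parabolic subgroups of an adjoint semisimple $k$-group $G$, and $\mu_n$ acts through automorphisms of $G$.
\end{theorem}

If $k$ has characteristic zero, every projective homogeneous variety under a semisimple group over $k((t))$ is obtained in this way (see \S\ref{sub:homog}). The case of quadrics is made explicit in Corollary \ref{cor:quadric}.

In Section \ref{sec:rig} we study the map of Theorem \ref{thm:main} for an arbitrary $Y$, modulo norms from an extension of $k$. The argument is a transfer along a curve, as in the rigidity theorems of Suslin \cite{Su}, Gabber \cite{Ga}, Gillet--Thomason \cite{GT} and, for Chow groups, Lecomte \cite{Le}. An equivariant rigidity theorem with finite coefficients, for groups of invertible order, is due to Heller, Ravi and {\O}stv{\ae}r \cite{HRO}. Here norms take the place of multiples of an integer. This is what gives integral statements with no condition on the characteristic. Chow groups modulo norms are used for another purpose in \cite{AG}. We prove Theorem \ref{thm:main} in Section \ref{sec:desc}, and Theorem \ref{thm:SB} in Section \ref{sec:SB}.

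\subsection{Notation}

A variety over a field $F$ is a separated $F$-scheme of finite type. If $W$ is a smooth $F$-variety, $CH(W)=\bigoplus_i CH^i(W)$ is its Chow ring. We use freely the localization sequence, homotopy invariance, and pull-backs between smooth varieties \cite{Fu}.

If $F'/F$ is a field extension and $z\in CH(W)$, we write $z_{F'}$ for the image of $z$ in $CH(W_{F'})$. The group $CH(W_{F'})$ is the direct limit of the corresponding groups over the finitely generated subextensions. If $F'/F$ is finite, the push-forward
$$N_{F'/F}:CH(W_{F'})\to CH(W)$$
is called the norm. It commutes with extension of the base field and satisfies $N_{F'/F}(z_{F'})=[F':F]z$.

Throughout, $K=k((t))$. For a finite separable extension $L/k$, we put $K_L=K\otimes_kL=L((t))$.

\section{Rigidity modulo norms}\label{sec:rig}

In this section $Y$ is any smooth projective $k$-variety with an action of $\mu_n$. Let $\X=Y\times^{\mu_n}\Gm$ be its twist by the torsor $\Gm\to\Gm$, $s\mapsto t=s^n$. It comes with a smooth projective morphism
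$$\pi:\X\to\Gm=\Spec k[t,t^{-1}],$$
and $X=\X\times_{\Gm}\Spec K$. The flat morphism $X\to\X$ induces a ring homomorphism
$$\rho:CH(\X)\to CH(X).$$
Our aim is the following statement.

\begin{theorem}\label{thm:norms}
Let $L/k$ be a finite separable extension.
\begin{enumerate}
\item We have $CH(X)=\im\rho+N_{K_L/K}\,CH(X_{K_L})$.
\item Every element of $\Ker\rho$ is killed by an integer congruent to $1$ modulo $[L:k]$.
\end{enumerate}
\end{theorem}

\subsection{Homogeneity}

Multiplication on the second factor defines an action $a:\Gm\times\X\to\X$ such that
\begin{equation}\label{eq:weight}
\pi(\lambda\cdot x)=\lambda^n\pi(x).
\end{equation}
Conversely, a smooth projective family over $\Gm$ with an action satisfying (\ref{eq:weight}) is the twist of its fibre $Y$ over $1$, since $\Gm\times Y\to\X$ is then a $\mu_n$-torsor.

\begin{lemma}\label{lem:generic}
Restriction to the generic fibre $CH(\X)\to CH(\X_{k(t)})$ is bijective.
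\end{lemma}

\begin{proof}
It is surjective, and its kernel is generated by the classes of integral closed subschemes $Z$ of the closed fibres of $\pi$. Let $Z$ be one of these. By (\ref{eq:weight}), the composite $\pi\circ a:\Gm\times Z\to\Gm$ is proper. Hence $a:\Gm\times Z\to\X$ is proper. Now $[Z]=a_*[\{1\}\times Z]$, and $\{1\}\times Z$ is the divisor of $\lambda-1$ on $\Gm\times Z$. Thus $[Z]=0$.
\end{proof}

Let $F$ be a field containing $k$, and let $f\in F$ be transcendental over $k$. We write $X_{F,f}$ for the pull-back of $\X$ along $f:\Spec F\to\Gm$, and
$$\rho_{F,f}:CH(\X)\to CH(X_{F,f})$$
for the flat pull-back. Thus $X=X_{K,t}$ and $\rho=\rho_{K,t}$. By Lemma \ref{lem:generic}, the map $\rho_{k(f),f}$ is bijective. For $\lambda\in F^*$, the action gives an isomorphism of $F$-varieties
$$m_\lambda:X_{F,f}\xrightarrow{\ \sim\ }X_{F,f\lambda^n}.$$

\begin{lemma}\label{lem:scaling}
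Let $F$ be the function field of a smooth $k$-curve, and let $f,\lambda\in F^*$ be such that $f$ and $f\lambda^n$ are transcendental over $k$. Then
$$m_\lambda^*\circ\rho_{F,f\lambda^n}=\rho_{F,f}.$$
\end{lemma}

\begin{proof}
Let $p:\Gm\times\X\to\X$ be the projection. The map $p^*$ is surjective, by homotopy invariance and localization. Restriction to $\{1\}\times\X$ is a left inverse of both $p^*$ and $a^*$. It is therefore bijective, and $a^*=p^*$.

Choose a smooth curve $U$ with function field $F$ on which $f$ and $\lambda$ are units. Pull back the equality $a^*=p^*$ along the morphism of smooth $k$-varieties
$$U\times_{f,\Gm}\X\to\Gm\times\X,\qquad (u,x)\mapsto(\lambda(u),x).$$
Restricting to the generic point of $U$ gives the result.
\end{proof}

\subsection{An auxiliary function}

\begin{lemma}\label{lem:function}
Let $F'/F$ be a finite separable field extension and let $m\geq1$. Let $C$ be a regular projective integral $F$-curve, let $o\in C(F)$, and let $h\in F(C)$ be a uniformizer at $o$. Let $Z$ be a finite set of closed points of $C$ not containing $o$. There exists $\lambda\in F(C)^*$ such that the function $h\lambda^m$ has the following properties:
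\begin{enumerate}
\item it has a simple zero at $o$;
\item it has a pole at every point of $Z$;
\item the residue field of each of its zeros other than $o$ contains a copy of the extension $F'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Enlarge $Z$ so that $h$ is a unit outside $Z\cup\{o\}$. Write $F'=F[T]/(P)$ with $P(0)=1$. By weak approximation, there is $g\in F(C)$ with $g(o)=0$ which has at each $y\in Z$ a pole of order greater than $|\mathrm{ord}_y(h)|$. Put $\lambda=P(g)$.

We have $\lambda(o)=1$, which gives (1). The poles of $\lambda$ are those of $g$, with at least the same order, which gives (2). Any other zero $y$ of $h\lambda^m$ lies outside $Z$, so it is a zero of $\lambda$. Then $g$ is regular at $y$, and $g(y)$ is a root of $P$.
\end{proof}

\subsection{Cycles defined over the henselization}

Let $K_0$ be the separable closure of $k(t)$ in $K$. Consider a finite subextension $F$ of $K_0/k(t)$, and let $C$ be the regular projective $k$-curve with function field $F$. It is generically smooth. The $t$-adic valuation defines a point $o\in C(k)$ at which $t$ is a uniformizer, and the completion $F_o$ of $F$ at $o$ is $K$.

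Fix a finite separable extension $L/k$. Lemma \ref{lem:function}, with $h=t$ and $m=n$, gives a function
\begin{equation}\label{eq:f}
f=t\lambda^n\in F
\end{equation}
which is a uniformizer at $o$, and whose other zeros have residue fields containing $L$. The varieties $X_{F,t}$ and $X_{F,f}$ are isomorphic. We may therefore take norms down to $k(f)$ rather than to $k(t)$.

\begin{proposition}\label{prop:hensel}
With this notation:
\begin{enumerate}
\item for $z\in CH(X_{F,t})$, the class $z_K$ lies in $\im\rho+N_{K_L/K}\,CH(X_{K_L})$;
\item the kernel of $\rho_{F,t}$ is killed by an integer congruent to $1$ modulo $[L:k]$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Write $z=m_\lambda^*z'$ with $z'\in CH(X_{F,f})$. The variety $X_{F,f}$ is deduced from $X_{k(f),f}$ by the finite extension $F/k(f)$. Hence there is $\alpha\in CH(\X)$ such that
\begin{equation}\label{eq:norm}
\rho_{k(f),f}(\alpha)=N_{F/k(f)}(z').
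\end{equation}
Since $f:C\to\mathbb P^1_k$ is finite, we have
$$F\otimes_{k(f)}k((f))=\prod_{y\in f^{-1}(0)}F_y,$$
where $F_y$ is the completion of $F$ at $y$. As $o$ is rational and $f$ is a uniformizer there, the map $k((f))\to F_o=K$ is an isomorphism. We use it to identify these two fields. Extending scalars in (\ref{eq:norm}), we obtain
$$\rho_{K,f}(\alpha)=z'_K+\sum_{y\neq o}N_{F_y/K}(z'_{F_y})\qquad\text{in }CH(X_{K,f}).$$

For $y\neq o$, the residue field of $F_y$ contains the separable extension $L$ of $k$. By Hensel's lemma, $F_y$ contains $L$, hence $K\otimes_kL=K_L$. The sum above is thus a norm from $K_L$. Now apply $m_\lambda^*$ over $K$. It commutes with $N_{K_L/K}$ and sends $z'_K$ to $z_K$. By Lemma \ref{lem:scaling}, it sends $\rho_{K,f}(\alpha)$ to $\rho(\alpha)$. This proves (1).

(2) Let $\alpha\in\Ker\rho_{F,t}$. By Lemma \ref{lem:scaling}, we have $\rho_{F,f}(\alpha)=0$. Taking the norm to $k(f)$ and using Lemma \ref{lem:generic}, we find $[F:k(f)]\,\alpha=0$. The integer $[F:k(f)]$ is the degree of the divisor of zeros of $f$. The point $o$ contributes $1$ to it, and every other zero contributes a multiple of $[L:k]$.
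\end{proof}

\subsection{From the henselization to the completion}

\subsubsection{Local constancy}

Let $W$ be a smooth variety and $\Gamma$ a smooth curve over a field $F$. For $z\in CH(W\times\Gamma)$ and a closed point $y$ of $\Gamma$, we write $z(y)\in CH(W_{F(y)})$ for the restriction of $z$ to the fibre over $y$.

\begin{lemma}\label{lem:constancy}
Let $F'/F$ be a finite separable extension, let $z\in CH(W\times\Gamma)$, and let $\xi\in\Gamma(F)$. There is an \'etale morphism $j:V\to\Gamma$ with $\xi\in j(V(F))$ such that
$$z(u)-z(\xi)\in N_{F'/F}\,CH(W_{F'})\qquad\text{for all }u\in j(V(F)).$$
\end{lemma}

\begin{proof}
We may assume $\Gamma$ connected. Let $C$ be its regular compactification. Apply Lemma \ref{lem:function} with $o=\xi$, $Z=C\setminus\Gamma$ and $m=1$, and call $\varphi$ the resulting function. After removing the poles of $\varphi$ from $\Gamma$, we have a finite flat morphism $\varphi:\Gamma\to\mathbb A^1_F$.

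Over the henselization of $\mathbb A^1_F$ at $0$, the scheme $\Gamma$ becomes a disjoint union of henselian local schemes, one for each zero of $\varphi$. The one containing $\xi$ has degree $1$ over the base. The others are $F'$-schemes, by Hensel's lemma. Hence there exist an \'etale morphism $e:V\to\mathbb A^1_F$, a point $v_0\in V(F)$ above $0$, and a decomposition
$$\Gamma\times_{\mathbb A^1_F}V=V\sqcup V',$$
where $V'$ is an $F'$-scheme and the \'etale morphism $j:V\to\Gamma$ given by the first summand sends $v_0$ to $\xi$.

Let $v\in V(F)$. The divisor $\varphi^*(e(v))$ has the form $j(v)+\sum_i m_iy_i$, where each field $F(y_i)$ contains $F'$. By the projection formula \cite[Proposition 2.3(c)]{Fu}, the restriction of $(\mathrm{id}\times\varphi)_*z\in CH(W\times\mathbb A^1)$ to the fibre over $e(v)$ is
$$z(j(v))+\sum_i m_i\,N_{F(y_i)/F}\big(z(y_i)\big).$$
By homotopy invariance, this class does not depend on $v$. The sum is a norm from $F'$, and the lemma follows.
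\end{proof}

\subsubsection{Density}

We shall use the following fact.

\smallskip
\noindent $(*)$ \emph{Let $K'$ be a subfield of $K$ which contains $k(t)$ and is separably closed in $K$. If $U$ is a smooth $K'$-variety, then $U(K')$ is dense in $U(K)$ for the $t$-adic topology.}
\smallskip

Indeed, we may assume that $U$ is \'etale over $\mathbb A^d$. The map $U(K)\to K^d$ is then open, and $K'$ is dense in $K$. A point of $U(K)$ with image in $K'^d$ is defined over a finite separable extension of $K'$ inside $K$, hence over $K'$.

Recall also that $K/k(t)$ is a separable extension, since $k[t]$ is excellent. Hence $K/K_0$ is separable.

\subsubsection{Proof of Theorem \ref{thm:norms}}

(1) Let $z\in CH(X)$. It comes from $CH(X_{E,t})$, for some finitely generated subextension $E$ of $K/K_0$. Choose a separating transcendence basis $x_1,\dots,x_d$ of $E/K_0$. Let $K_i$ be the separable closure of $K_0(x_1,\dots,x_i)$ in $K$, so that $E\subset K_d$. Let $M_i$ be the image of $CH(X_{K_i,t})$ in
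$$CH(X)/N_{K_L/K}\,CH(X_{K_L}).$$
By Proposition \ref{prop:hensel}(1), the group $M_0$ is contained in the image of $CH(\X)$. It suffices to show that $M_i=M_{i-1}$ for $1\leq i\leq d$.

The field $K_i$ is separable algebraic over $K_{i-1}(x_i)$. So it is a filtered union of function fields of smooth $K_{i-1}$-curves. An element of $M_i$ is therefore represented by $w(\xi)$, where $\Gamma$ is such a curve, $w\in CH(X_{K_{i-1},t}\times\Gamma)$, and $\xi\in\Gamma(K)$ is given by the inclusion $K_{i-1}(\Gamma)\subset K$. Apply Lemma \ref{lem:constancy} to $w_K$ and to the extension $K_L/K$. The set $j(V(K))$ is open in $\Gamma(K)$ and non-empty. By $(*)$, it contains a point $u\in\Gamma(K_{i-1})$. Then $w(\xi)$ is congruent to $w(u)_K$ modulo norms from $K_L$, and the latter class lies in $M_{i-1}$.

(2) Let $\alpha\in\Ker\rho$. The class $\rho_{K_0,t}(\alpha)$ vanishes over a finitely generated subextension $E$ of $K/K_0$. Hence its pull-back to $X_{K_0,t}\times U$ vanishes, for some smooth $K_0$-variety $U$ with function field $E$. As $U(K)$ is non-empty, so is $U(K_0)$, by $(*)$. Restricting to a $K_0$-point gives $\rho_{K_0,t}(\alpha)=0$. Thus $\rho_{F,t}(\alpha)=0$ for some finite subextension $F$ of $K_0/k(t)$, and Proposition \ref{prop:hensel}(2) applies. \qed

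\section{Descent to the residue field}\label{sec:desc}

\subsection{Reminders on the method of Bia{\l}ynicki-Birula}

We use the following form of the theorem of Bia{\l}ynicki-Birula, valid over any field.

\begin{proposition}[{\cite[\S3]{Br}}]\label{prop:BB}
Let $W$ be a smooth projective variety over a field $F$, with an action of $\Gm$. The fixed point scheme is smooth. If $Z_1,\dots,Z_r$ are its connected components, the integral Chow motive of $W$ is the direct sum of Tate twists of the motives of the $Z_b$. In particular there are integers $a_b$ and isomorphisms
$$CH^i(W_{F'})\simeq\bigoplus_{b=1}^r CH^{i-a_b}\big((Z_b)_{F'}\big)$$
for all field extensions $F'/F$, compatible with extension of scalars.
\end{proposition}

\subsection{Proof of the isomorphism in Theorem \ref{thm:main}}

The localization sequence for the equivariant line bundle $Y\times\mathbb A^1\to Y$ gives
$$CH(\X)=CH^*_{\mu_n}(Y\times\Gm)=CH^*_{\mu_n}(Y)/(c).$$
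We must therefore show that $\rho$ is bijective.

Let $n'$ be the largest divisor of $n$ which is invertible in $k$. Choose a finite separable extension $L/k$ containing the $n'$-th roots of unity, over which the given action of $\Gm$ on $Y$ is defined. The fixed point scheme $\Phi\subset Y_L$ is finite and smooth. Enlarging $L$, we may assume that it consists of rational points.

The group $\mu_n$ acts on $\Phi$ through its constant quotient $\mu_{n'}$, and each orbit is isomorphic to a quotient $\mu_d$ with $d\mid n'$. Since the actions of $\Gm$ and $\mu_n$ commute, $\Gm$ acts on the twist $X_{L(t),t}$. Its fixed point scheme is the twist of $\Phi$, which is a disjoint union of schemes
$$\Spec L(t)[s]/(s^d-t).$$
These remain spectra of fields over $L((t))$. By Proposition \ref{prop:BB} and Lemma \ref{lem:generic}, the map
$$\rho_L:CH(\X_L)\to CH(X_{K_L})$$
is bijective.

We have $N_{K_L/K}\circ\rho_L=\rho\circ N_{L/k}$. So every norm from $K_L$ lies in the image of $\rho$, and $\rho$ is surjective by Theorem \ref{thm:norms}(1).

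Let $\alpha\in\Ker\rho$. Then $\alpha_L\in\Ker\rho_L=0$, so that $[L:k]\,\alpha=0$. By Theorem \ref{thm:norms}(2), we get $\alpha=0$. \qed

\subsection{Projective homogeneous varieties}\label{sub:homog}

A cocharacter of a semisimple group is regular if its centralizer is a maximal torus. A regular cocharacter has finitely many fixed points on each variety of parabolic subgroups. The last assertion of Theorem \ref{thm:main} thus follows from the next lemma.

\begin{lemma}
Let $G$ be an adjoint semisimple $k$-group on which $\mu_n$ acts by automorphisms. Over a separable closure of $k$, the group $G$ has a regular cocharacter fixed by $\mu_n$.
\end{lemma}

\begin{proof}
The fixed points of a diagonalizable group in a smooth affine group form a smooth group \cite[Proposition A.8.10]{CGPr}. So $G^{\mu_n}$ has a maximal torus defined over $k$, and this torus splits over the separable closure. It suffices to show that it contains a regular cocharacter of $G$. As maximal tori are geometrically conjugate, we may assume $k$ algebraically closed and look for any regular cocharacter fixed by $\mu_n$.

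Write $\mu_n=\mu_{n'}\times\mu_q$, with $n'$ invertible in $k$ and $\mu_q$ infinitesimal. By \cite[Theorem 7.5]{St}, the cyclic group $\mu_{n'}$ stabilizes a Borel subgroup of $G$ and a maximal torus in it. It therefore fixes the sum of the positive coroots, which is regular. Hence every maximal torus of $H=(G^{\mu_{n'}})^0$ contains a regular cocharacter of $G$.

The connected group $\mu_q$ acts through $\mathrm{Aut}(G)^0=G$ and commutes with $\mu_{n'}$, so its image $\nu$ lies in $H$. It is a central subgroup of the smooth connected group $Z_H(\nu)^0$, so it lies in a Cartan subgroup of that group. A Cartan subgroup is the product of a torus and a unipotent group. Thus $\nu$ lies in a torus, hence in a maximal torus $S$ of $H$. The torus $S$ is fixed pointwise by $\mu_{n'}$ and by $\mu_q$, which proves the lemma.
\end{proof}

Let us indicate the scope of Theorem \ref{thm:main} when $k$ has characteristic zero; this is not used later. A variety of parabolic subgroups over $K$ is the twist of a split one by a torsor under a linear $k$-group, the group of automorphisms of the split adjoint group which preserve the type. Every torsor over $k((t))$ under such a group is a loop torsor \cite{Fl,CGP}. This means that, after a twist defined over $k$, it is induced from the torsor $s^n=t$ by a $k$-homomorphism with source $\mu_n$. Theorem \ref{thm:main} therefore applies to every such variety.

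\subsection{Quadrics}

Suppose that $k$ has characteristic different from $2$. Every non-degenerate quadratic form over $K$ can be written $q_1(x)-tq_2(y)$, with $q_1$ and $q_2$ non-degenerate over $k$. Let $X$, $Q_1$ and $Q_2$ be the corresponding projective quadrics, with $\dim X\geq 1$. For an integral closed subscheme $Z\subset Q_1\times Q_2$, let $J(Z)\subset X$ be the subvariety swept out by the lines joining the pairs of points of $Z$.

\begin{corollary}\label{cor:quadric}
The group $CH(X)$ is generated by the powers of the hyperplane class, the classes of the $k$-subvarieties of $Q_1$ and $Q_2$, and the classes $[J(Z)]$.
\end{corollary}

\begin{proof}
Let $\mathbb P$ be the projective space with coordinates $[x:y]$. Let $\X\subset\mathbb P\times\Gm$ be defined by $q_1(x)=tq_2(y)$, with the action $\lambda\cdot([x:y],t)=([\lambda x:y],\lambda^2t)$. A general cocharacter of a maximal torus of $SO(q_1)\times SO(q_2)$ has finitely many fixed points on $Y$. So $\rho$ is bijective by Theorem \ref{thm:main}.

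The open subset $q_1q_2\neq0$ of $\X$ is isomorphic to an open subset of $\mathbb P$. Its complement is $B\times\Gm$, where $B\subset\mathbb P$ is defined by $q_1=q_2=0$. Finally, $B\setminus(Q_1\cup Q_2)$ is a $\Gm$-torsor over $Q_1\times Q_2$. We conclude by localization.
\end{proof}

\section{Severi--Brauer varieties}\label{sec:SB}

In this section we prove Theorem \ref{thm:SB} and Corollary \ref{cor:Borel}. If $k$ is finite, every class in $\Br(K)$ has the form $(\chi,t)$. If $\chi$ has order $n$, the algebra $(\chi,t)$ is a division algebra of degree $n$, for any $k$. It is therefore enough to treat $A=M_r((\chi,t))$, with $k$ arbitrary. Let $L/k$ be the cyclic extension defined by $\chi$, with the corresponding generator $\sigma$ of its Galois group.

\subsection{Preliminaries}

Consider $\mathbb P^{nr-1}_L\times\Gm$, with homogeneous coordinates $x_{i,a}$ for $0\leq i<n$ and $1\leq a\leq r$, and with coordinate $t$ on $\Gm$. Define $x_{i,a}$ for all $i\in\Z$ by the rule
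\begin{equation}\label{eq:period}
x_{i-n,a}=t\,x_{i,a}.
\end{equation}
Let $\sigma$ act semilinearly by $x_{i,a}\mapsto x_{i-1,a}$ and $t\mapsto t$. Its $n$-th power multiplies all homogeneous coordinates by $t$, so it is the identity. Galois descent gives a smooth projective morphism $\pi:\X\to\Gm$ over $k$.

For $r=1$, this descent datum is given by the cocycle which defines the cyclic algebra \cite[Construction 2.5.1]{GS}. Hence $X=\X\times_{\Gm}\Spec K$ is the Severi--Brauer variety of $M_r((\chi,t))$. Depending on conventions, one may have to replace $\sigma$ by $\sigma^{-1}$ here, which changes nothing below.

The action of $\Gm$ given by
$$x_{i,a}\mapsto\lambda^{-i}x_{i,a},\qquad t\mapsto\lambda^nt$$
is compatible with (\ref{eq:period}). It commutes with $\sigma$ up to a common factor of the homogeneous coordinates. So it descends to an action on $\X$ which satisfies (\ref{eq:weight}). Over $L$, let $\Gm$ also act trivially on $t$ and with pairwise distinct weights on the $nr$ homogeneous coordinates. This second action commutes with the first, and has finitely many fixed points in each fibre. By Theorem \ref{thm:main},
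\begin{equation}\label{eq:SBiso}
\rho:CH(\X)\xrightarrow{\ \sim\ }CH(X).
\end{equation}

For a non-empty subset $I$ of $\Z/n\times\{1,\dots,r\}$, let $O_I\subset\X_L$ be the locus where the non-zero coordinates are exactly those indexed by $I$. It is a split torus of dimension $|I|$. The group $\langle\sigma\rangle$ acts freely on the set of indices and permutes the $O_I$. Let $H_I$ be the stabilizer of $I$. The quotients $O_I/H_I$, for $I$ running over a set of representatives of the orbits, form a stratification of $\X$.

\begin{lemma}\label{lem:strata}
Let $H=H_I$. The scheme $O_I/H$ is isomorphic to an open subset of an affine space over $L^H$.
\end{lemma}

\begin{proof}
Write $H=\langle\sigma^d\rangle$ with $n=de$. Choose representatives $(i_1,a_1),\dots,(i_s,a_s)$ of the orbits of $H$ in $I$, with $i_b\in\Z$. Then $|I|=se$. Consider the characters of $O_I$
$$y_{1,j}=\frac{x_{i_1+(j-1)d,\,a_1}}{x_{i_1+jd,\,a_1}},\qquad
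y_{b,j}=\frac{x_{i_b+jd,\,a_b}}{x_{i_1+jd,\,a_1}}\quad(2\leq b\leq s).$$
By (\ref{eq:period}), they depend only on $j$ modulo $e$, and $\prod_{j\in\Z/e}y_{1,j}=t$. The group they generate contains $t$ and all ratios of the coordinates indexed by $I$. As there are $se=\dim O_I$ of them, they form a basis of the character group.

The automorphism $\sigma^d$ sends $y_{b,j}$ to $y_{b,j-1}$. Hence
$$O_I/H\simeq(R_{L/L^H}\Gm)^s,$$
which is open in an affine space.
\end{proof}

\subsection{Proof of Theorem \ref{thm:SB}}

For a subgroup $H$ of $\langle\sigma\rangle$, write $K(H)=L^H((t))$. If $I$ is stable under $H$, the coordinate subspace of $X_{K_L}=\mathbb P^{nr-1}_{K_L}$ spanned by the basis vectors indexed by $I$ descends to a twisted linear subspace
$$P_{I,H}\subset X_{K(H)}$$
of codimension $nr-|I|$.

By Lemma \ref{lem:strata} and localization, $CH(\X)$ is generated by the closures of the strata. By (\ref{eq:SBiso}), the group $CH^i(X)$ is thus generated by the classes
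\begin{equation}\label{eq:gens}
N_{K(H_I)/K}\,[P_{I,H_I}],\qquad |I|=nr-i.
\end{equation}

Put $m=\gcd(n,i)=\gcd(n,nr-i)$, and let $H_0$ be the subgroup of order $m$ of $\langle\sigma\rangle$. Choose an $H_0$-stable set $I_0$ with $nr-i$ elements, and put
$$\gamma=N_{K(H_0)/K}\,[P_{I_0,H_0}].$$
This class has degree $n/m$.

Let $I$ be as in (\ref{eq:gens}), and let $H=H_I$. As $H$ acts freely on $I$, its order divides $m$, so that $H\subset H_0$. The twisted linear subspaces $P_{I,H}$ and $P_{I_0,H}$ correspond to two right ideals of $A_{K(H)}$ of the same dimension. One of these ideals is the product of the other by a unit of $A_{K(H)}$. The algebraic group of units is open in an affine space, so its rational points act trivially on $CH(X_{K(H)})$. Hence
$$[P_{I,H}]=[P_{I_0,H}]=[P_{I_0,H_0}]_{K(H)}.$$
Taking norms, we see that the class (\ref{eq:gens}) equals $[H_0:H]\,\gamma$.

The group $CH^i(X)$ is therefore generated by $\gamma$. Since $\deg\gamma=n/m\neq0$, the degree maps it isomorphically onto $(n/m)\Z$. \qed

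\subsection{Proof of Corollary \ref{cor:Borel}}

Let $K$ be the local field and let $\mathcal B$ be the variety of Borel subgroups of $G$. Over a non-archimedean local field, an anisotropic absolutely almost simple group is of inner type $A$ \cite{BT}. As $G$ is of inner type, the simply connected cover of its anisotropic kernel is thus a product of groups $SL_1(D_b)$, where the $D_b$ are central division algebras over $K$. Their classes generate a cyclic subgroup of $\Br(K)=\Q/\Z$. Let $D$ be a division algebra whose class generates this subgroup, and let $S=\SB(D)$.

The group $G$ splits over $K(\mathcal B)$, hence so do the $D_b$ and $D$. Since $\mathcal B$ is regular, the class of $D$ in $\Br(\mathcal B)$ is zero, and $\mathcal B\times S\to\mathcal B$ is a projective bundle. Thus $CH(\mathcal B)$ is a direct summand of $CH(\mathcal B\times S)$.

Over any local ring of $S$, the $D_b$ become matrix algebras, so $G$ becomes split. Hence $\mathcal B\times S\to S$ is a Zariski locally trivial fibration whose fibre is a split flag variety. For a smooth proper Zariski locally trivial fibration with cellular fibre, the Chow group of the total space is the tensor product of those of the base and of the fibre \cite[Proposition 1]{EG97}. So $CH(\mathcal B\times S)$ is a finite direct sum of copies of $CH(S)$. The latter is free of finite rank by Theorem \ref{thm:SB}, and the corollary follows. \qed

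\end{document}
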